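\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{notation}[thm]{Notation}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pj}{\mathbb P}
\newcommand{\Disc}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\frakj}{\mathfrak j}
\newcommand{\eps}{\epsilon}
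\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\trdeg}{trdeg}
\title{A short proof of the boundedness of minimal modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Confirming a conjecture of Birkar, Jiao proved that projective birational morphisms $f\colon X\to\Pj^n$ form a bounded family if $X$ carries an $\eps$-lc boundary $B$ with $K_X+B$ nef over $\Pj^n$ and $f_*B$ of bounded degree. We give a short proof of this theorem in full. The underlying discrepancy estimate is reduced to Dirichlet's approximation theorem by making a valuation monomial in one variable at a time. Each step replaces a rational function by one elementary symmetric function of its translates. The resulting estimate has order $\eps^n$, which is optimal. Boundedness then follows without Birkar's theorem on polarized pairs.
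\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

All varieties are defined over $\C$, and $A(v,X,B)$ is the log discrepancy of a divisorial valuation $v$ with respect to $(X,B)$.

Consider a birational model $f\colon X\to\Pj^n$ with an $\eps$-lc boundary $B$ such that $K_X+B$ is nef over $\Pj^n$. If the support of $f_*B$ has bounded degree, one can resolve it in families and compare $X$ with these resolutions. A bound on the degree of $f_*B$ itself is much weaker, because the coefficients may be arbitrarily small. Birkar conjectured that it still suffices to bound $f$. Related results are his lower bound for log canonical thresholds \cite[Theorem~1.8]{Bir21} and his bound for multiplicities of fibers \cite[Theorem~1.10]{BirFib}.

Jiao \cite{Jiao} proved the conjecture by projecting to $\Pj^{n-1}$. He bounds ramification by an induction over point blowups, and encodes contacts of roots in ideals built from exterior powers and norms. He then runs a minimal model program to obtain a pair of lower dimension, and returns to $\Pj^n$ by a discriminant estimate. Boundedness is finally deduced from Birkar's theorem on polarized pairs \cite[Theorem~1.5]{BirPol}. Bie, Du and Yu \cite{BDY} have refined the estimates, keeping the blowup induction and the ideals. We prove the theorem without these constructions.

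\begin{alphthm}[Jiao's boundedness theorem]\label{thm:main}
Let $n,k$ be positive integers and let $0<\eps<1$. Let $f\colon X\to Y=\Pj^n$ range over the projective birational morphisms from normal varieties that carry an $\R$-divisor $B\ge0$ such that
\begin{enumerate}
\item $(X,B)$ is an $\eps$-lc pair;
\item $K_X+B$ is $f$-nef;
\item $\Delta=f_*B$ has degree at most $k$.
\end{enumerate}
Then these morphisms are bounded over $Y$, and their exceptional prime divisors, with the reduced structure, are bounded as projective schemes. Moreover, for some rational $\beta=\beta(n,k,\eps)>0$, the pair $(X,B+\beta f^*\Delta)$ is $\eps/2$-lc and
\begin{equation}\label{eq:main}
 (1+\beta)A(v,X,B)\ge\beta A(v,Y,0)+\eps/2
\end{equation}
for all normalized divisorial valuations $v$.
\end{alphthm}

As in \cite{Jiao}, only $K_X+B$ is assumed to be $\R$-Cartier, and the exceptional divisors may be nonnormal.

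The main task is to bound $A(v,X,B)/A(v,Y,0)$ from below. On an affine chart, $A(v,X,B)$ can be approximated by a function
\[
 h(v)=A(v,\mathbb A^n,0)+v(R)/m,
\]
where $R$ is a rational function and $(\deg R)/m$ is bounded. On monomial valuations $h$ is a Lipschitz function of the weights, and Dirichlet's theorem gives the bound at once. We reduce to this case without changing the dimension. In the direction of a coordinate $x$, a valuation is given by a non-Archimedean disc. We may assume that this disc contains a definite proportion of the roots $\gamma_j$ of some polynomial. We then move the center of the disc to $0$, which makes the valuation monomial in $x$, and replace $R$ by a suitable elementary symmetric function of the translates $R(x+\gamma_j)$.

The saving comes from keeping the radius of the disc as the weight of $x$. Projection forces one to minimize over all radii and then to realize the minimum by a pair on the base. Here no such pair is needed. Each step also changes $\eps$ only by a factor depending on the degree, which yields the following estimate.

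\begin{alphthm}[Discrepancy estimates of optimal order]\label{thm:estimate}
For positive integers $n,k$ and $0<\eps<1$, put
\[
 \delta(n,k,\eps)=\left(\frac{\eps}{5n\,(2k)^{2^{n+2}-3}}\right)^{n}.
\]
Let $v$ be a divisorial valuation over $Y=\Pj^n$.
\begin{enumerate}
\item Let $\Theta$ be a $\Q$-divisor on $Y$ whose positive and negative parts have degree at most $k$. If $(Y,\Theta)$ is sub-$\eps$-lc, then $A(v,Y,\Theta)\ge\delta(n,k,\eps)A(v,Y,0)$.
\item In the situation of Theorem~\ref{thm:main}, $A(v,X,B)\ge\delta(n,k+n,\eps)A(v,Y,0)$.
\end{enumerate}
\end{alphthm}

The exponent of $\eps$ in the corresponding estimate is $3\cdot2^{n-1}-2$ in \cite{Jiao} and $2^n-1$ in \cite{BDY}. Proposition~\ref{prop:sharp} shows that $n$ cannot be lowered. Our dependence on $k$ is worse than Jiao's, and we have not optimized it.

Several ideas come from earlier work. From \cite{Jiao} we take the auxiliary sub-pair on $Y$ (his Proposition~2.13) and the use of a multiplier ideal to bound the support of the boundary (his Proposition~7.2). We also use the principle behind his Lemma~4.2 and Proposition~4.3: an extremal cluster contains many roots, so a symmetric function of controlled degree detects it. Reduction to a toric problem is the strategy of \cite{Bir21,BirFib}, where it is carried out by other means; for the toric case see \cite{Amb16}. Centering a disc at the mean of its roots is a classical device, cf.\ \cite{Ax70}. The final argument in families follows the pattern of \cite{HX15,MST20}. No result of \cite{Jiao} or \cite{BDY} is assumed.

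Section~\ref{sec:preliminaries} fixes notation and recalls standard facts. Sections~\ref{sec:discs} and~\ref{sec:induction} prove Theorem~\ref{thm:estimate}; its first part uses only elementary valuation theory. Section~\ref{sec:boundedness} deduces Theorem~\ref{thm:main}, and Section~\ref{sec:examples} gives the examples.

\section{Preliminaries}\label{sec:preliminaries}

Our terminology is that of \cite{KM98} and \cite{Laz04}.

\subsection{Valuations and log discrepancies}

Let $K$ be a function field over $\C$. We write $\Val(K)$ for the set consisting of the trivial valuation and the valuations $c\ord_E$, where $c\in\Q_{>0}$ and $E$ is a prime divisor on a normal model of $K$. Such a valuation is \textit{normalized} if $c=1$. It is \textit{integral} if $c\in\Z_{>0}$, that is, if it is nontrivial and $\Z$-valued. We use Zariski's criterion: the residue field of a nontrivial discrete $\Q$-valued valuation $v$ of $K/\C$ has transcendence degree at most $\trdeg K-1$, with equality exactly when $v\in\Val(K)$; see \cite[Lemma~2.45]{KM98}.

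For a nonzero rational top form $\omega$ of $K$, put $A(c\ord_E,\omega)=c(1+\ord_E\omega)$, and give the trivial valuation the value $0$. The \textit{Gauss extension} of a valuation $\zeta$ to variables $u=(u_1,\dots,u_s)$, with weights $\tau\in\Q_{\ge0}^s$, is
\[
 \zeta_\tau\Bigl(\sum_a c_au^a\Bigr)=\min_a\{\zeta(c_a)+\langle a,\tau\rangle\}.
\]
Write $|\tau|=\sum\tau_i$. If $\zeta\in\Val(K)$ and $\zeta'$ extends $\zeta$ to a finite extension $K'$, then $\zeta'\in\Val(K')$, $\zeta_\tau\in\Val(K(u))$, and
\begin{equation}\label{eq:rules}
 A(\zeta',\omega)=A(\zeta,\omega),\qquad
 A(\zeta_\tau,\omega\wedge du_1\wedge\dots\wedge du_s)=A(\zeta,\omega)+|\tau|.
\end{equation}
The first identity is the Hurwitz formula; see the proof of \cite[Proposition~5.20]{KM98}. The second is the formula for the log discrepancy of a monomial valuation \cite[Proposition~5.1]{JM12}, since for $\zeta=c\ord_E$ the valuation $\zeta_\tau$ is monomial in $u$ and a local equation of $E$.

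The next lemma is the familiar description of valuations by discs, cf.\ \cite[Section~1.4]{Ber90}.

\begin{lem}[Valuations in one variable]\label{lem:disc}
Let $v\in\Val(K(x))$ satisfy $v(x)\ge0$. Then $v|_K\in\Val(K)$. There are an extension $\zeta$ of $v|_K$ to $\overline K$, an element $\alpha\in\overline K$ with $\zeta(\alpha)\ge0$, and $t\in\Q_{\ge0}$, such that $v$ is the restriction of the Gauss extension of $\zeta$ with weight $t$ on $x-\alpha$.
\end{lem}
\begin{proof}
Extend $v$ to $\overline K(x)$ and let $\zeta=v|_{\overline K}$. If $\zeta$ is trivial, then $v$ is a nonnegative multiple of the order at a point $\alpha\in\overline K$, as required. Otherwise $\zeta$ has value group $\Q$, and by Zariski's criterion some function of value zero has residue transcendental over the residue field of $\zeta$. Write this function as $c\prod_i((x-\alpha_i)/b_i)^{\pm1}$, with $c,\alpha_i,b_i\in\overline K$ and all factors of value zero. One factor $z=(x-\alpha)/b$ has transcendental residue, which means that $v(\sum c_lz^l)=\min\zeta(c_l)$ for all $c_l\in\overline K$. So $v$ is the Gauss extension with $t=\zeta(b)$, and $\min\{t,\zeta(\alpha)\}=v(x)\ge0$. The residue field extension has transcendence degree one, so $v|_K\in\Val(K)$.
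\end{proof}

\subsection{Pairs and bounded families}

We write $D=D^+-D^-$ for the decomposition of an $\R$-divisor into positive and negative parts, and abbreviate simple normal crossing to SNC. A \textit{sub-pair} $(V,D)$ is a normal variety with an $\R$-divisor such that $K_V+D$ is $\R$-Cartier. It is \textit{sub-$\eps$-lc} if $A(v,V,D)\ge\eps$ for all normalized divisorial $v$, and we drop ``sub'' if $D\ge0$. Log discrepancies are homogeneous in $v$.

From now on $Y=\Pj^n$, and $H$ is a hyperplane. A class of morphisms to $Y$ is \textit{bounded over $Y$} if there are finitely many projective morphisms $\cX_i\to Y\times S_i$, with $S_i$ of finite type, such that every member is isomorphic over $Y$ to a fiber $\cX_{i,s}\to Y$. Omitting $Y$ gives the notion for projective schemes.

A hypersurface $D\subset Y$ of degree $d$ has multiplicity at most $d$ everywhere, so $(Y,D/d)$ is lc by \cite[Proposition~9.5.13]{Laz04}. By linearity, every effective $\R$-divisor $D$ on $Y$ satisfies
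\begin{equation}\label{eq:degree}
 v(D)\le(\deg D)\,A(v,Y,0).
\end{equation}

\subsection{Birational models}

We use the negativity lemma \cite[Lemma~3.39]{KM98} in two ways. First, let $f$ be a projective birational morphism from a normal variety to a smooth one, and let $L$ be an $f$-ample Cartier divisor. Then $G_f=f^*f_*L-L$ is an effective exceptional Cartier divisor, and $-G_f$ is $f$-ample.

Second, let $X$ and $W$ be projective and birational over $Y$, with $W$ smooth, and let $(X,C)$ be a pair with $K_X+C$ nef over $Y$. Put $C_W=\sum_T(1-A(T,X,C))\,T$, summing over the prime divisors of $W$. On a common resolution, the pullback of $K_W+C_W$ minus that of $K_X+C$ is exceptional and anti-nef over $W$, hence effective. Thus
\begin{equation}\label{eq:negativity}
 A(v,X,C)\ge A(v,W,C_W)\quad\text{for all }v.
\end{equation}
In the situation of Theorem~\ref{thm:main}, the case $W=Y$ reads
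\begin{equation}\label{eq:target}
 A(v,X,B)\ge A(v,Y,0)-v(\Delta).
\end{equation}

\begin{lem}[Passage to a sub-pair on $Y$]\label{lem:subpair}
In the situation of Theorem~\ref{thm:main}, fix a divisorial valuation $v$. There are $\Q$-divisors $\Theta$ on $Y$ such that $\deg\Theta^\pm\le k+n$, the sub-pair $(Y,\Theta)$ is sub-$\eps$-lc, and $A(v,Y,\Theta)$ is arbitrarily close to $A(v,X,B)$.
\end{lem}
\begin{proof}
Define the exceptional divisor $F$ by $K_X+B+F=f^*(K_Y+\Delta)$. By the cone theorem \cite[Theorem~1.1]{Fuj11}, the closed cone of curves of $X$ is generated by its $(K_X+B)$-nonnegative part and by curves of $(K_X+B)$-degree in $[-2n,0)$. These curves are not contracted by $f$. Hence
\[
 K_X+B+2nf^*H\sim_\R(\deg\Delta+n-1)f^*H-F
\]
is nef. For $c=k+n-\frac12$ and small $\lambda>0$, the divisor $cf^*H-F-\lambda G_f$ is therefore ample. It is $\R$-linearly equivalent to some $M\ge0$ with $v(M)=0$. Then $N=f_*M$ has degree $c$, and $f^*N=F+M+\lambda G_f$. For every $w$ we get
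\[
 A(w,Y,\Delta-N)=A(w,X,B)+w(M)+\lambda w(G_f)\ge A(w,X,B).
\]
At $w=v$ the difference tends to zero with $\lambda$. To obtain $\Theta$, decrease the coefficients of $\Delta-N$ slightly to rational numbers.
\end{proof}

Let $W$ and $X$ be normal, projective and birational over a variety $U$. We call $X$ the \textit{ample model} of a pair $(W,\Gamma)$ over $U$ if, on a common resolution with maps $p$ to $W$ and $p'$ to $X$,
\begin{equation}\label{eq:ample-model}
 p^*(K_W+\Gamma)\sim_\R p'^*L+E,\qquad L\text{ ample over }U,\quad E\ge0\text{ exceptional over }X.
\end{equation}
It is unique up to isomorphism over $U$ by \cite[Lemma~3.6.6]{BCHM10}.

\begin{lem}[Finiteness of ample models]\label{lem:finite}
Let $g\colon W\to U$ be a projective birational morphism of smooth quasi-projective varieties. Let $\Sigma$ be a reduced SNC divisor containing its exceptional locus, and let $0<\eta<1$. The pairs $(W,\Gamma)$ with $0\le\Gamma\le(1-\eta)\Sigma$ have ample models over $U$, and only finitely many models occur.
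\end{lem}
\begin{proof}
Every divisor is big over $U$. By \cite[Theorem~1.2 and Corollary~1.1.5]{BCHM10}, the assertion holds for the klt pairs $(W,L+\Gamma')$, where $L$ is a fixed general $g$-ample $\Q$-divisor and $\Gamma'\ge0$ is supported on $\Sigma$. Fix a small rational $\lambda>0$, and take $L\sim_{\Q,U}-\lambda G_g$ and $\Gamma'=\Gamma+\lambda G_g$.
\end{proof}

\section{Heavy discs and bounded ramification}\label{sec:discs}

We study how a log discrepancy varies with the disc that describes a valuation in one coordinate. Discs containing many roots of a polynomial turn out to have centers of bounded ramification.

\begin{notation}[Partly monomial valuations]\label{not:Vr}
For $0\le r\le n$, take the elements of $\Val(\C(x_1,\dots,x_r))$ that are nonnegative on $x_1,\dots,x_r$. Let $V_r$ be the set of their Gauss extensions to $x_{r+1},\dots,x_n$ with nonnegative rational weights. Thus $V_0$ consists of monomial valuations, and $V_n$ contains all normalized divisorial valuations centered on $\mathbb A^n$. Put $A(v)=A(v,dx_1\wedge\dots\wedge dx_n)$. For nontrivial $v\in V_r$ this is the positive number $A(v,\mathbb A^n,0)$.

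Let $k$ be a positive integer. A \textit{discrepancy function of degree at most $k$} is a function
\[
 h(v)=A(v)+v(R)/m,\qquad R=Q/P,
\]
where $m$ is a positive integer and $P,Q\in\C[x_1,\dots,x_n]$ are nonzero of degree at most $km$. For $\eps>0$, we say that $h$ is \textit{$\eps$-lc on $V_r$} if $h(v)\ge\eps$ for all integral $v\in V_r$. By homogeneity, this implies $h\ge0$ on $V_r$.
\end{notation}

\begin{setup}\label{setup:discs}
Fix such a function $h$ and an index $r\ge1$. Write
\[
 y=(x_1,\dots,x_{r-1}),\qquad x=x_r,\qquad u=(x_{r+1},\dots,x_n),\qquad K=\C(y).
\]
Call $\varphi\in\C[y,x]$ \textit{regular} if it contains the monomial $x^{\deg\varphi}$, where $\deg$ is the total degree. Its roots in $\overline K$, always counted with multiplicity, are then integral over $\C[y]$. Expand $P=\sum_aP_a(y,x)u^a$ and $Q=\sum_aQ_a(y,x)u^a$. A linear change of $x_1,\dots,x_r$ preserves $V_r$, $A$ and degrees. After a general such change, all nonzero $P_a$ and $Q_a$ are regular, and we assume this.

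A \textit{base point} $(\zeta,\tau)$ consists of weights $\tau\in\Q_{\ge0}^{n-r}$ and a valuation $\zeta$ of $\overline K$ that is nonnegative on $\C[y]$ and restricts to an element of $\Val(K)$. Given a base point, let $\alpha\in\overline K$ satisfy $\zeta(\alpha)\ge0$, and let $t\in\Q_{\ge0}$. Let $v_{\alpha,t}$ be the Gauss extension of $\zeta$ with weight $t$ on $x-\alpha$ and weights $\tau$ on $u$. It is unchanged if $\alpha$ is replaced by another point of the disc
\[
 \Disc(\alpha,t)=\{\gamma\in\overline K:\zeta(\gamma-\alpha)\ge t\}.
\]
When we apply $A$ or $h$ to $v_{\alpha,t}$, or call it integral, we mean its restriction to $K(x,u)$. We abbreviate $h(\alpha,t)=h(v_{\alpha,t})$.
\end{setup}

By Lemma~\ref{lem:disc}, as the base point, $\alpha$ and $t$ vary, these restrictions are exactly the elements of $V_r$. Those with $\alpha=0$ are exactly the elements of $V_{r-1}$. Since $\alpha$ is algebraic over $\C(y)$, replacing $dx$ by $d(x-\alpha)$ does not change $dx_1\wedge\dots\wedge dx_n$. So \eqref{eq:rules} gives
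\begin{equation}\label{eq:A}
 A(v_{\alpha,t})=A(\zeta|_K,dx_1\wedge\dots\wedge dx_{r-1})+t+|\tau|,
\end{equation}
which is independent of $\alpha$. Factoring the $P_a$ gives
\begin{equation}\label{eq:P}
 v_{\alpha,t}(P)=\min_{P_a\ne0}\Bigl\{\langle a,\tau\rangle+\sum_{P_a(y,\gamma)=0}\min\{t,\zeta(\gamma-\alpha)\}\Bigr\},
\end{equation}
and likewise for $Q$. As functions of $t$, both expressions are continuous and piecewise affine, with finitely many break points, all rational, and with slopes in $[0,km]$. In particular, the slopes of $h(\alpha,\cdot)$ are at most $1+k\le2k$.

\begin{defn}[Heavy discs]
A disc $\Disc(\alpha,t)$ is \textit{heavy} if it contains at least $d/(2k)$ roots of some regular polynomial $\varphi\in\C[y,x]$ of degree $d\ge1$.
\end{defn}

\begin{lem}[Enlarging a disc]\label{lem:heavy}
In Setup~\ref{setup:discs}, for every $v_{\alpha,t}$ there is a rational $s\in[0,t]$ such that $\Disc(\alpha,s)$ is heavy and
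\[
 h(\alpha,t)\ge h(\alpha,s)+(t-s)/2.
\]
\end{lem}
\begin{proof}
Let $s$ be the smallest minimizer of $\sigma\mapsto h(\alpha,\sigma)-\sigma/2$ on $[0,t]$. It is rational and satisfies the inequality. If $s=0$, take $\varphi=x$. If $s>0$, then just to the left of $s$ the slope of $h(\alpha,\cdot)$ is less than $1/2$, so the slope of \eqref{eq:P} is greater than $m/2$. That slope is the number of roots in $\Disc(\alpha,s)$ of one of the $P_a$. Since $\deg P_a\le km$, we can take $\varphi=P_a$.
\end{proof}

\begin{prop}[Translates of an integral valuation]\label{prop:translate}
In Setup~\ref{setup:discs}, suppose that $h$ is $\eps$-lc on $V_r$. If $v_{0,t}$ is integral, then $h(\alpha,t)\ge\eps/(8k^2)$ for every $\alpha\in\overline K$ with $\zeta(\alpha)\ge0$.
\end{prop}
\begin{proof}
Choose $s$ as in Lemma~\ref{lem:heavy}, and let $\varphi$, of degree $d$, witness that $\Disc(\alpha,s)$ is heavy. Let $\alpha'$ be the arithmetic mean of the roots of $\varphi$ in this disc. As $\zeta$ is trivial on $\Q$, the mean lies in the disc, so $h(\alpha',s)=h(\alpha,s)$.

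Embed $(\overline K,\zeta)$ in an algebraic closure of the completion $\widehat K$ of $K$. Automorphisms over $\widehat K$ preserve the valuation. They therefore permute the classes into which the relation $\zeta(\gamma-\gamma')\ge s$ divides the roots of $\varphi$, and preserve their sizes. At most $2k$ classes have size at least $d/(2k)$. Hence $\alpha'$ has at most $2k$ conjugates over $\widehat K$, and the ramification index $e$ of $\widehat K(\alpha')/\widehat K$ is at most $2k$.

Since $v_{0,t}$ is integral, $\zeta|_K$ is $\Z$-valued and the weights $t,\tau$ are integers. Thus $e\,v_{\alpha',t}$ is $\Z$-valued on $K(\alpha')(x,u)$. Its restriction to $K(x,u)$ is nontrivial by \eqref{eq:A}, hence integral. Using the slope bound and $h(\alpha,s)\ge0$, we obtain
\[
 \frac{\eps}{2k}\le h(\alpha',t)\le h(\alpha,s)+2k(t-s)
 \le4k\Bigl(h(\alpha,s)+\frac{t-s}2\Bigr)\le4k\,h(\alpha,t).\qedhere
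\]
\end{proof}

\section{The reduction to monomial valuations}\label{sec:induction}

A heavy disc can be moved to the origin at a bounded cost in the degree. This takes us from $V_r$ to $V_{r-1}$, and after $n$ steps to $V_0$.

\begin{prop}[Moving a heavy disc to the origin]\label{prop:center}
In Setup~\ref{setup:discs}, suppose that $h$ is $\eps$-lc on $V_r$. Fix a base point and a heavy disc $\Disc(\alpha,s)$. There is a discrepancy function $h'$ of degree at most $2k^2$ that is $\eps/(8k^2)$-lc on $V_{r-1}$ and satisfies $h'(v_{0,s})\le h(\alpha,s)$.
\end{prop}
\begin{proof}
Let $\gamma_1,\dots,\gamma_d$ be the roots of a polynomial $\varphi$ witnessing that the disc is heavy, and put $R_j=R(y,x+\gamma_j,u)$. At every base point and for every $t$ we have $v_{0,t}(R_j)=v_{\gamma_j,t}(R)$. So \eqref{eq:A} gives
\begin{equation}\label{eq:translate}
 h(\gamma_j,t)=A(v_{0,t})+v_{0,t}(R_j)/m.
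\end{equation}
At the fixed base point, let $J_0=\{j:h(\gamma_j,s)\le h(\alpha,s)\}$ and $\rho=|J_0|$. Every root in $\Disc(\alpha,s)$ contributes to $J_0$, so $\rho\ge d/(2k)$. Define
\[
 R'=\sum_{\substack{J\subseteq\{1,\dots,d\}\\|J|=\rho}}\ \prod_{j\in J}R_j,
 \qquad h'(v)=A(v)+\frac{v(R')}{\rho m}.
\]

\smallskip\noindent\emph{The value at $v_{0,s}$.}
By \eqref{eq:translate}, we have $v_{0,s}(R_i)<v_{0,s}(R_j)$ whenever $i\in J_0$ and $j\notin J_0$. The term $J=J_0$ of $R'$ therefore has strictly smaller value than every other term. Hence $R'\ne0$, and
\[
 h'(v_{0,s})=\frac1\rho\sum_{j\in J_0}h(\gamma_j,s)\le h(\alpha,s).
\]

\smallskip\noindent\emph{The degree.}
Write $R'=Q'/P'$, where $P'=\prod_{j=1}^dP(y,x+\gamma_j,u)$. Both $P'$ and $Q'$ are polynomial expressions in $y,x,u,\gamma_1,\dots,\gamma_d$ of total degree at most $dkm$, symmetric in the $\gamma_j$. Since $\varphi$ is regular, the $l$th elementary symmetric function of the $\gamma_j$ is a polynomial in $y$ of degree at most $l$. So $P'$ and $Q'$ belong to $\C[y,x,u]$ and have degree at most $dkm\le2k^2\rho m$.

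\smallskip\noindent\emph{The lower bound.}
An integral element of $V_{r-1}$ has the form $v_{0,t}$ at some base point. There $v_{0,t}(R')\ge\rho\min_jv_{0,t}(R_j)$. By \eqref{eq:translate} and Proposition~\ref{prop:translate},
\[
 h'(v_{0,t})\ge\min_jh(\gamma_j,t)\ge\eps/(8k^2).\qedhere
\]
\end{proof}

\begin{thm}[The estimate on $V_r$]\label{thm:induction}
Let $0\le r\le n$ and $0<\eps<1$. If a discrepancy function $h$ of degree at most $k$ is $\eps$-lc on $V_r$, then
\[
 h\ge\delta_r(k,\eps)\,A\quad\text{on }V_r,\qquad\text{where}\quad
 \delta_r(k,\eps)=\left(\frac{\eps}{5n\,(2k)^{2^{r+2}-3}}\right)^{n}.
\]
\end{thm}
\begin{proof}
We use induction on $r$, for all $k$ and $\eps$ at once. Identify $V_0$ with the set $\Q_{\ge0}^n$ of weights. On this set $h$ is homogeneous and Lipschitz for the maximum norm, with constant $n+2k\le3nk$. It suffices to treat $\tau$ with $\max\tau_i=1$. Put $M=\lceil6nk/\eps\rceil\le9nk/\eps$. Dirichlet's theorem, applied to the other $n-1$ coordinates, gives an integer $1\le q\le M^{n-1}$ and $p\in\Z^n$ with $\|q\tau-p\|_\infty\le1/M$. The vector $p$ is nonnegative and nonzero, so
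\[
 q\,h(\tau)\ge h(p)-3nk/M\ge\eps/2.
\]
As $A(\tau)=|\tau|\le n$, we conclude that
\[
 \frac{h(\tau)}{A(\tau)}\ge\frac{\eps}{2nM^{n-1}}\ge\Bigl(\frac{\eps}{10nk}\Bigr)^n=\delta_0(k,\eps).
\]

Now let $r\ge1$, and choose coordinates as in Setup~\ref{setup:discs}. Put
\[
 \delta=\delta_r(k,\eps)=\delta_{r-1}\bigl(2k^2,\eps/(8k^3)\bigr)\le1/2.
\]
Given $v_{\alpha,t}\in V_r$, choose $s$ by Lemma~\ref{lem:heavy} and then $h'$ by Proposition~\ref{prop:center}. The induction hypothesis for $h'$ and formula \eqref{eq:A} give
\[
 h(\alpha,t)\ge h'(v_{0,s})+\frac{t-s}2\ge\delta A(v_{0,s})+\delta(t-s)=\delta A(v_{\alpha,t}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
For (1), choose a standard chart $\mathbb A^n\subset Y$ meeting the center of $v$, and $m\ge1$ such that $m\Theta$ is integral. Let $P$ and $Q$ be equations of $m\Theta^+$ and $m\Theta^-$ on the chart. The associated discrepancy function is $A(\,\cdot\,,Y,\Theta)$, so Theorem~\ref{thm:induction} with $r=n$ applies. Part (2) follows from (1) and Lemma~\ref{lem:subpair}.
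\end{proof}

\section{Thresholds and boundedness of the morphisms}\label{sec:boundedness}

The estimate gives a uniform threshold directly. The threshold lets us replace $B$ by a boundary whose pushforward has bounded support, and then $X$ is an ample model of a bounded resolution.

\begin{cor}[A uniform threshold]\label{cor:threshold}
In the situation of Theorem~\ref{thm:main}, put $\delta=\delta(n,k+n,\eps)$. If $D$ is an effective $\R$-divisor on $Y$ with $\deg D\le\delta/2$, then $(X,B+f^*D)$ is $\eps/2$-lc. In particular, $(X,B+\beta f^*\Delta)$ is $\eps/2$-lc for $\beta=1/\lceil2k/\delta\rceil$.
\end{cor}
\begin{proof}
By \eqref{eq:degree} and Theorem~\ref{thm:estimate}, $v(D)\le\frac\delta2A(v,Y,0)\le\frac12A(v,X,B)$ for all $v$.
\end{proof}

The next construction is that of \cite[Proposition~7.2]{Jiao}, followed by a perturbation that makes the log canonical divisor relatively ample.

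\begin{prop}[A boundary with bounded support]\label{prop:support}
In the situation of Corollary~\ref{cor:threshold}, put $m=3/\beta$ and $q=(m+3)k$. There are $D\in|qH|$ and an $\eps/2$-lc pair $(X,C)$ such that $K_X+C$ is $f$-ample and $f_*C=D/m$.
\end{prop}
\begin{proof}
Choose a $\Q$-divisor $\Xi$ with $(m+2)\Delta\le\Xi\le(m+3)\Delta$, and let $\frakj=\cJ(\Xi)$ be its multiplier ideal on $Y$. Every divisorial valuation satisfies
\begin{equation}\label{eq:multiplier}
 v(\Xi)-A(v,Y,0)<v(\frakj)\le v(\Xi).
\end{equation}
The first inequality follows from the definition of $\frakj$. The second follows from subadditivity \cite[Theorem~9.5.20]{Laz04}, which gives $\cO_Y(-a\Xi)=\cJ(a\Xi)\subseteq\frakj^a$ for sufficiently divisible $a$. Since $qH-K_Y-nH-\Xi$ is ample, $\frakj(qH)$ is globally generated by \cite[Proposition~9.4.26]{Laz04}. Let $D$ be the divisor of a general section, and put
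\[
 C_0=B+f^*(D/m-\Delta).
\]

Take a common log resolution $W$ of $(X,B+f^*\Delta)$ and $\frakj$, with map $g\colon W\to Y$. Then $g^*D=J+M$, where $\frakj\cO_W=\cO_W(-J)$ and $M$ is a general member of a free linear system. By \eqref{eq:multiplier}, $J/m\le(1+\beta)g^*\Delta$. So the crepant boundary of $(X,C_0)$ on $W$ is at most $B_W+\beta g^*\Delta+M/m$. By Bertini's theorem and Corollary~\ref{cor:threshold}, this divisor has SNC support and coefficients at most $1-\eps/2$. Hence $(X,C_0)$ is sub-$\eps/2$-lc.

We have $f_*C_0=D/m\ge0$. If $E\subset X$ is an exceptional prime divisor, then $A(E,X,B)\le1$ and $A(E,Y,0)\ge2$, so \eqref{eq:target} gives $A(E,Y,0)\le2\ord_E(\Delta)$. By \eqref{eq:multiplier},
\[
 \ord_E(D)>(m+2)\ord_E(\Delta)-A(E,Y,0)\ge m\ord_E(\Delta).
\]
Thus $E$ has positive coefficient in $C_0$. For small $\lambda>0$, the divisor $C=C_0-\lambda G_f$ is therefore effective, and it has the stated properties.
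\end{proof}

\begin{prop}[Boundedness when the support is bounded]\label{prop:bounded}
Fix positive integers $n,q$ and $0<\eta<1$. Consider the projective birational morphisms $f\colon X\to Y$ for which there are an $\eta$-lc pair $(X,C)$ and $D\in|qH|$ such that $K_X+C$ is $f$-ample and $\Supp f_*C\subseteq\Supp D$. These morphisms are bounded over $Y$, and their reduced exceptional prime divisors are bounded.
\end{prop}
\begin{proof}
Let $S$ be an irreducible subvariety of $|qH|$. By Noetherian induction, it suffices to bound the morphisms whose divisor $D$ lies in some dense open subset of $S$. We may thus shrink $S$ and pass to finite \'etale covers, finitely many times and independently of $(X,C)$. In particular, assume that $S$ is smooth. Let $\mathcal D\subset Y\times S$ be the universal divisor.

\smallskip\noindent\emph{Step 1: a family of resolutions.}
Take a log resolution $\cW'\to Y\times S$ of $\mathcal D$, and let $\Sigma'$ be the reduced union of the exceptional locus and the preimage of $\mathcal D$. By \cite[Proposition~2.36]{KM98}, the klt pair $(\cW',(1-\eta)\Sigma')$ has a log resolution $\cW\to\cW'$ whose crepant boundary $\Phi$ has $\Supp\Phi^+$ smooth. Define $\Sigma\subset\cW$ in the same way as $\Sigma'$. After shrinking, $(\cW',\Sigma')$ and $(\cW,\Sigma)$ are log smooth over $S$, and the maps $\cW_s\to\cW'_s\to Y$ are birational. After a finite \'etale cover, every component of $\Sigma$ has irreducible fibers.

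\smallskip\noindent\emph{Step 2: $X$ is an ample model of a fiber.}
Suppose that $(X,C)$ is as in the statement, with $D=\mathcal D_s$. In the notation of \eqref{eq:negativity}, we have $C_{\cW'_s}\le(1-\eta)\Sigma'_s$ and $C_{\cW_s}\le(1-\eta)\Sigma_s$. Every prime divisor $E\subset X$ therefore satisfies
\[
 1\ge A(E,X,C)\ge A(E,\cW'_s,(1-\eta)\Sigma'_s)=A(E,\cW_s,\Phi_s).
\]
As $\Phi_s^+$ has smooth support and coefficients less than one, divisors exceptional over $\cW_s$ have log discrepancy greater than one. So $E$ is a divisor on $\cW_s$.

Put $\Gamma_s=(C_{\cW_s})^+$. By \eqref{eq:negativity}, $A(v,X,C)\ge A(v,\cW_s,\Gamma_s)$ for all $v$. Equality holds at the prime divisors of $X$, because they lie on $\cW_s$ and $C\ge0$. This is condition \eqref{eq:ample-model} with $L=K_X+C$, so $X$ is the ample model of $(\cW_s,\Gamma_s)$ over $Y$. By Step~1, $\Gamma_s$ is the restriction of a divisor $\Gamma$ with $0\le\Gamma\le(1-\eta)\Sigma$.

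\smallskip\noindent\emph{Step 3: finitely many families.}
By Lemma~\ref{lem:finite}, the pairs $(\cW,\Gamma)$ with $0\le\Gamma\le(1-\eta)\Sigma$ have finitely many ample models $\cX_1,\dots,\cX_l$ over $Y\times S$. Let $\cV$ be a common resolution of $\cW$ and all the $\cX_j$. Shrink $S$ so that the fibers $\cV_s$ are smooth, the fibers $\cX_{j,s}$ are normal, and all of them map birationally to $Y$. Shrink it also so that the images of the exceptional divisors of $\cV\to\cX_j$ meet each $\cX_{j,s}$ in codimension at least two. These conditions do not involve $\Gamma$. Under them, relation \eqref{eq:ample-model} restricts to the fibers: if $\cX_j$ is the ample model of $(\cW,\Gamma)$, then $\cX_{j,s}$ is the ample model of $(\cW_s,\Gamma_s)$. By Step~2 and uniqueness, $X\cong\cX_{j,s}$ over $Y$ for some $j$. This bounds the morphisms.

Finally, let $\mathcal Z_j\subset\cX_j$ be the exceptional locus over $Y\times S$. After another finite cover and shrinking, $\mathcal Z_j$ contains no fiber of $\cX_j\to S$, and its reduced irreducible components have integral fibers over $S$. An $f$-exceptional prime divisor is an irreducible component of $\mathcal Z_{j,s}$. With its reduced structure it is therefore one of these integral fibers.
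\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:support} and~\ref{prop:bounded} give both boundedness statements, and Corollary~\ref{cor:threshold} provides $\beta$. For normalized $v$, that corollary says $A(v,X,B)\ge\beta v(\Delta)+\eps/2$. Adding $\beta$ times \eqref{eq:target} gives \eqref{eq:main}.
\end{proof}

\section{Optimality of the exponent}\label{sec:examples}

Monomial examples show that $\eps^n$ is the correct order in both parts of Theorem~\ref{thm:estimate}, even when $f$ is the identity.

\begin{prop}[Examples of order $\eps^n$]\label{prop:sharp}
Let $n\ge2$, let $N$ be a sufficiently large integer, and put $\eps=1/(N+1)$. There are an effective $\Q$-divisor $B$ on $Y$ and a divisorial valuation $v$ such that $(Y,B)$ is $\eps$-lc, $\deg B\le n+1$, and $A(v,Y,B)\le\eps^nA(v,Y,0)$.
\end{prop}
\begin{proof}
Let $v$ be the monomial valuation on $\mathbb A^n\subset Y$ with weights $w_i=N^{n-i}(N+1)^{i-1}$. The vector $w$ is primitive. Let $m\ge2|w|$ be a common multiple of the $w_i$, and let $\mathfrak a\subset\cO_Y$ be the ideal, cosupported at the origin, of functions of value at least $m$. It contains all monomials of degree $m/w_1$, so $\mathfrak a(m/w_1)$ is globally generated. Let $D$ be the divisor of a general section, and put $B=(|w|-\eps)D/m$. Then $\deg B\le|w|/w_1\le n+1$ for large $N$.

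By Bertini's theorem, a toric log resolution of $\mathfrak a$ also resolves $(Y,B)$, and the strict transform of $D$ has coefficient at most $1/2$. An exceptional divisor with weight vector $p\in\Z_{\ge0}^n\setminus\{0\}$ has log discrepancy
\[
 |p|-(|w|-\eps)\lambda=|z|+\eps\lambda,\qquad\text{where}\quad\lambda=\min_i\frac{p_i}{w_i},\quad z=p-\lambda w\ge0.
\]
If $|z|<\eps$, the integers $(N+1)p_i-Np_{i+1}=(N+1)z_i-Nz_{i+1}$ have absolute value less than one, so they vanish. Then $p$ is a positive integer multiple of $w$, and $\lambda\ge1$. Thus $(Y,B)$ is $\eps$-lc. Finally, $A(v,Y,B)=\eps$ and $A(v,Y,0)=|w|\ge w_n=\eps^{1-n}$.
\end{proof}

\section*{Use of artificial intelligence}
This paper, including its proofs, was written by an AI system. It has not been refereed.

\begin{thebibliography}{BCHM10}

\bibitem[Amb16]{Amb16}
F.~Ambro, \emph{Variation of log canonical thresholds in linear systems}, Int. Math. Res. Not. IMRN (2016), no.~14, 4418--4448.

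\bibitem[Ax70]{Ax70}
J.~Ax, \emph{Zeros of polynomials over local fields---the Galois action}, J. Algebra \textbf{15} (1970), 417--428.

\bibitem[Ber90]{Ber90}
V.~G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr., vol.~33, Amer. Math. Soc., 1990.

\bibitem[BDY26]{BDY}
P.~Bie, P.~Du, and Z.~Yu, \emph{Sharp polynomial upper bounds for anticanonical volumes}, arXiv:2610.10537.

\bibitem[Bir21]{Bir21}
C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. (2) \textbf{193} (2021), 347--405.

\bibitem[Bir23a]{BirPol}
C.~Birkar, \emph{Geometry of polarised varieties}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{137} (2023), 47--105.

\bibitem[Bir23b]{BirFib}
C.~Birkar, \emph{Singularities on Fano fibrations and beyond}, arXiv:2305.18770.

\bibitem[BCHM10]{BCHM10}
C.~Birkar, P.~Cascini, C.~D. Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

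\bibitem[Fuj11]{Fuj11}
O.~Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

\bibitem[HX15]{HX15}
C.~D. Hacon and C.~Xu, \emph{Boundedness of log Calabi--Yau pairs of Fano type}, Math. Res. Lett. \textbf{22} (2015), 1699--1716.

\bibitem[Jia26]{Jiao}
J.~Jiao, \emph{Boundedness of minimal modifications}, arXiv:2610.05638.

\bibitem[JM12]{JM12}
M.~Jonsson and M.~Musta\c{t}\u{a}, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012), 2145--2209.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math., vol.~134, Cambridge Univ. Press, 1998.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Ergeb. Math. Grenzgeb. (3), vols.~48--49, Springer, 2004.

\bibitem[MST20]{MST20}
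D.~Martinelli, S.~Schreieder, and L.~Tasin, \emph{On the number and boundedness of log minimal models of general type}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{53} (2020), 1183--1207.

\end{thebibliography}
\end{document}
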